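# Growth, decay and a universal profile for the planar Navier–Stokes equations with horizontal viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer the question of whether smooth solutions of the Navier–Stokes equations on $\mathbb R^2$ with viscosity in one direction remain bounded. They need not. There are smooth compactly supported vorticities, with velocity arbitrarily small in any given $H^k$, for which the $H^2$ norm grows like a power of time. Unbounded growth is generic in $H^k$. On the other hand, the energy of every $H^2$ solution tends to zero, growth is at most polynomial when the vorticity is integrable, and small localized data are stable without any symmetry. Finally, every vortex dipole moving in the viscous direction, of any size, converges to an explicit jet with a corner.

## 1. Introduction

We study $\mathbf u=(u,v)$ solving
$$\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u+\nabla p=\partial_x^2\mathbf u,\qquad \nabla\cdot\mathbf u=0,\qquad (x,y)\in\mathbb R^2. \tag{1}$$
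The vorticity $\omega=v_x-u_y$ satisfies $\mathcal L\omega=0$, where $\mathcal L=\partial_t+\mathbf u\cdot\nabla-\partial_x^2$.

Wu, Yan and Zhu [WYZ] ask of (1): "does every solution remain uniformly bounded and converge to zero, or can higher Sobolev norms grow?" They describe this problem as completely open. They prove small-data stability after coupling (1) to a stably stratified temperature.

### Previous results

- Global well-posedness is known; see Liang, Zhang and Zhu [LZZ].
- On $\mathbb T\times\mathbb R$, Dong, Wu, Xu and Zhu [DWXZ] proved that zero is stable in $H^2$.
- On $\mathbb R^2$, with dissipation $(-\partial_x^2)^s$ and $s<1$, small-data stability is due to Wang, Wu and Zhu [WWZ]. See also Shen, Wu and Zhu [SWZ].
- For (1) itself, the best result is due to Paicu and Zhu [PZ]. They prove $H^2$ and $H^3$ stability and decay for small data whose vorticity is odd in the viscous variable and small in a weighted space. Their energy inequality also gives an exponential $H^2$ bound for general data.

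We know of no earlier example of unbounded growth for (1). We also know of no polynomial bound or asymptotic profile for large data.

### New results

Call a solution a **dipole** if $\omega_0$ is a nonzero Schwartz function that is odd in $y$ and nonnegative on $\mathbb H=\{y>0\}$. Its circulation and impulse,
$$M=\iint_{\mathbb H}\omega,\qquad I=\iint_{\mathbb H}y\,\omega,$$
are conserved.

Let $G(t,x)=t^{-1/2}g(x/\sqrt t)$ be the heat kernel, where $g(\xi)=(4\pi)^{-1/2}e^{-\xi^2/4}$. The self-similar solution of mass $M$ of Burgers' equation $B_t+BB_x=B_{xx}$ is
$$B(t,x)=t^{-1/2}W(x/\sqrt t),\qquad W(\xi)=\frac{2g(\xi)}{(e^{M/2}-1)^{-1}+\int_\xi^\infty g}.$$
Set
$$a=a(M)=\frac14\int W^2g\,d\xi .$$
By Lemma 6, $a$ increases strictly from $0$ to a limit greater than $1/2$. Define $M_*$ by $a(M_*)=1/2$. Rough numerical values, not used below, are $a(\infty)\approx0.596$ and $M_*\approx10.5$.

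Throughout, $k\ge2$ is an integer.

**Theorem A (growth).**

1. Every dipole with $M>M_*$ satisfies, for $1<r\le\infty$,
$$\|\nabla\omega(t)\|_{L^r}\ge t^{(a-\frac12)(1-\frac1r)-o(1)}\qquad(t\to\infty).$$
2. Every dipole, however small, satisfies
$$\limsup_{t\to\infty}\frac{\log\|\mathbf u(t)\|_{H^k}}{\log t}\ge\frac{ka-1}{4}.$$
In particular, it is unbounded in $H^k$ for $k>1/a$.
3. There is an absolute $c>0$ with the following property. For every $k$ and $\varepsilon>0$, some $\omega_0\in C_c^\infty$ has $\|\mathbf u_0\|_{H^k}<\varepsilon$ and $\|\mathbf u(t)\|_{H^2}\ge t^c$ for all large $t$.
4. The data with $\sup_t\|\mathbf u(t)\|_{H^2}=\infty$ form a dense $G_\delta$ subset of the divergence-free fields in $H^k$.

**Theorem B (universal profile).** Every dipole satisfies, with $\ell=I/M$,
$$\lim_{t\to\infty}t^{1/4}\,\big\|\mathbf u(t)-\big(B(t,x)e^{-|y|/\ell},\,0\big)\big\|_{L^2(\mathbb R^2)}=0 .$$
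In particular, $t^{1/2}\|\mathbf u(t)\|_{L^2}^2\to\ell\,\|W\|_{L^2}^2$.

**Theorem C (general data).** Let $\mathbf u_0\in H^k$ be divergence free.

1. $\|\mathbf u(t)\|_{L^2}\to0$.
2. Suppose $\omega_0\in L^1$, and let $\Gamma>\Gamma_\infty:=\lim_{t\to\infty}\|\omega(t)\|_{L^1}$. Then $\|\mathbf u(t)\|_{H^k}=O(t^{C_k\kappa(\Gamma)})$. Here $\kappa$ depends only on $\Gamma$, and $\kappa(\Gamma)=\Gamma^4$ for small $\Gamma$.
3. If in addition $\mathbf u_0\in L^q$ for all $1<q<2$, then $\|\mathbf u(t)\|_{L^2}\le t^{-1/4+o(1)}$.
4. If $\omega_0\in L^1$ is odd in $x$, then $\Gamma_\infty=0$.
5. If $\varepsilon:=\|\mathbf u_0\|_{H^k}+\|\mathbf u_0\|_{L^{10/9}}+\|\omega_0\|_{L^1}$ is small enough in terms of $k$, then
$$\|\mathbf u(t)\|_{H^{k-1}}\le C_k\,\varepsilon\,(1+t)^{-c_k},\qquad c_k>0.$$

Theorem A shows that a power of $t$ is needed in C2, and Theorem B shows that the exponent in C3 is optimal.

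By C2–C4 and interpolation, every Schwartz vorticity that is odd in $x$ gives $\|\mathbf u(t)\|_{H^k}\le t^{-1/4+o(1)}$ for all $k$. This removes the smallness assumption of [PZ] for such data. It also shows that a dipole rotated through a right angle decays in every Sobolev norm. Statement C5 removes the symmetry assumption of [PZ], under a different localization hypothesis and at the cost of one derivative.

We do not claim that the exponents in Theorem A or the threshold $M_*$ are sharp.

### Method

Without vertical diffusion, the two halves of a dipole cannot cancel. The velocity on the axis therefore keeps its mass and becomes a Burgers wave. This wave pushes vorticity of size about $t^{-1/2}$ down to height $t^{-a}$. The profile comes from a second observation: the conditional entropy of $y$ given $x$, under the density $\omega$, is monotone up to an integrable error.

Several ideas are borrowed. Odd symmetry is a familiar source of growth for the Euler equations [KS, CJ], where Baire arguments are also used [AS]. Proposition 7 uses a change of measure in the style of Donsker and Varadhan, and Lemma 5 uses the support argument of Stroock and Varadhan. The entropy strategy follows Gallay and Wayne [GW]. The exponential ansatz goes back to Crane's boundary-layer solution [Cr]. We also use Schonbek's Fourier splitting and the classical exponential substitution for equations with quadratic gradient growth.

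## 2. Preliminaries

We write $\|\cdot\|$ for the spatial $L^2$ norm, and a tilde for the Fourier transform in $x$. In mixed norms the $y$ norm is taken first. Constants implicit in $\lesssim$ may depend on the solution. Put
$$E=\|\mathbf u\|^2,\qquad D=\|\mathbf u_x\|^2=\|\nabla v\|^2,\qquad A=\|\mathbf u\|_{L^2_xL^\infty_y}.$$

We use the following standard facts. Data in $H^k$ give a unique solution in $C([0,\infty);H^k)$ with $\mathbf u_x\in L^2_{\rm loc}H^k$, and
$$E'=-2D,\qquad \tfrac{d}{dt}\|\omega\|^2=-2\|\omega_x\|^2.$$
The evolution $\mathcal Lf=0$ preserves positivity and integrals, and contracts every $L^r$. Hence $\|\mathbf u\|_\infty\le C(\|\mathbf u_0\|+\|\omega_0\|_{L^4})$. Schwartz vorticities remain Schwartz, locally uniformly in time. Finally,
$$\|f\|_{L^\infty_xL^2_y}^2\le\|f\|\|f_x\|,\qquad \|f\|_{L^2_xL^\infty_y}^2\le\|f\|\|f_y\|,\qquad \|f\|_\infty^2\le C\|f\|_{H^1}\|f_x\|_{H^1}. \tag{2}$$

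The first estimate in the next lemma is due to Demmel and Wiedemann [DW].

**Lemma 1.** We have $\|p\|^2\le CED$, and $\|\nabla p\|_{L^q}\le C_q\|u\nabla v\|_{L^q}$ for $1<q<\infty$.

*Proof.* In terms of Riesz transforms, $p=\mathcal R_1^2(u^2)+2\mathcal R_1\mathcal R_2(uv)+\mathcal R_2^2(v^2)$. By (2), $\|v\mathbf u\|^2\le CED$. Since $\int\xi^2(\xi^2+\eta^2)^{-1}d\eta=\pi|\xi|$, Minkowski's inequality gives
$$\|\mathcal R_1(u^2)\|\le C\int\|u^2(\cdot,y)\|_{\dot H^{1/2}}\,dy\le C\|u\|\|u_x\|.$$
The second estimate follows from $-\Delta p=2\partial_y(uv_x)-2\partial_x(uv_y)$. ∎

**Lemma 2.** $\|\mathbf u(t)\|_{H^k}\le C_k\|\mathbf u_0\|_{H^k}\exp\big(C_k\int_0^tA^4\big)$.

*Proof.* Let $|\alpha|=k$. Since $\nabla v=(v_x,-u_x)$, the integral $\iint[\partial^\alpha,\mathbf u\cdot\nabla]\mathbf u\cdot\partial^\alpha\mathbf u$ is a sum of terms
$$\iint\partial^{\alpha_1}f_1\,\partial^{\alpha_2}f_2\,\partial^{\alpha_3}f_3,\qquad f_i\in\{u,v\}.$$
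Each term has $2k+1$ derivatives, at least one of which is $\partial_x$.

Decompose the three factors into Littlewood–Paley blocks. The two highest frequencies are comparable, say to $2^j$. Summing over the lowest frequency produces a low-frequency cutoff of some $f_i$, whose $L^2_xL^\infty_y$ norm is at most $CA$. Integrate by parts to remove all derivatives from that factor. By (2) and Bernstein's inequality, the total is at most
$$C_kA\sum_j2^{2kj}\|\Delta_j'\mathbf u\|^{1/2}\|\Delta_j'\mathbf u_x\|^{3/2}\le C_kA\|\mathbf u\|_{\dot H^k}^{1/2}\|\mathbf u_x\|_{\dot H^k}^{3/2},$$
where $\Delta_j'$ is an enlarged block. Apply Young's and Gronwall's inequalities. ∎

## 3. Proof of Theorem C

### 3.1 A one-dimensional estimate for arbitrary mass

**Lemma 3.** Let $0\le\Omega\in C([0,\infty);L^1\cap L^2(\mathbb R))\cap L^2_{\rm loc}H^1$ have mass at most $\Gamma$. Suppose that
$$\Omega_t+J_x=\Omega_{xx},\qquad |J|\le\Omega(\Omega+R),\qquad \int_0^\infty\|R\|^4dt\le\varepsilon^4,$$
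where $R\ge0$. There are $K(\Gamma)$ and $\varepsilon_0(\Gamma)\in(0,1]$ such that, if $\varepsilon\le\varepsilon_0$, then
$$\|\Omega(t)\|\le Kt^{-1/4},\qquad \int_t^{2t}\|\Omega_x\|^2\le C_\Gamma t^{-1/2}.$$
For small $\Gamma$ one can take $K=C\Gamma$ and $\varepsilon_0=1$.

*Proof.* Let $Q(t,h)=\sup_x\int_x^{x+h}\Omega(t)$. The Gagliardo–Nirenberg inequality on intervals of length $h$ gives
$$\|\Omega\|_{L^4}^2\le CQ(t,h)\big(\|\Omega_x\|+h^{-1}\|\Omega\|\big).$$
Also $\|R\Omega\|\le\|R\|\|\Omega\|^{1/2}\|\Omega_x\|^{1/2}$. So there is an absolute $q_0>0$ such that $Q(t,c\sqrt t)\le q_0$ implies
$$\tfrac d{dt}\|\Omega\|^2+\|\Omega_x\|^2\le\big(c^{-2}t^{-1}+C\|R\|^4\big)\|\Omega\|^2. \tag{3}$$
Nash's inequality $\|\Omega\|^6\le C\Gamma^4\|\Omega_x\|^2$ turns (3) into a linear differential inequality for $\|\Omega\|^{-4}$. If (3) holds on $(0,t)$, integration gives
$$\|\Omega(t)\|^4\le C\Gamma^4(1+c^{-2})\,t^{-1}. \tag{4}$$
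The bound on $\Omega_x$ then follows from (3). If $\Gamma\le q_0$, we may take $c=\infty$, and the proof is complete.

For general $\Gamma$, work on the maximal interval where $\|\Omega(t)\|\le2Kt^{-1/4}$, with $K$ to be chosen and $K\varepsilon\le1$. The primitive $N=\int_{-\infty}^x\Omega$ satisfies
$$|N_t-N_{xx}|\le N_x^2+R|N_x|.$$
Hence $(\partial_t-\partial_x^2)e^{\pm N}\le e^\Gamma R|N_x|$. Hölder's inequality gives $\int_0^t(t-s)^{-1/2}s^{-1/4}\|R\|\,ds\le C\varepsilon$, so
$$e^{\pm N(s+\tau)}\le G(\tau)*e^{\pm N(s)}+Ce^\Gamma K\varepsilon. \tag{5}$$

Take $\tau=L^2h^2$ with $L$ large. Multiply the plus inequality at $x+h$ by the minus inequality at $x$. At a cost $C_\Gamma/L$, both heat kernels can be replaced by a single probability measure $\nu$ supported on an interval of length $L^2h$. If $N$ has oscillation at most $q$ on that interval, Kantorovich's inequality gives
$$\int e^Nd\nu\int e^{-N}d\nu\le\cosh^2(q/2).$$
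Therefore
$$e^{Q(s+L^2h^2,\,h)}\le\cosh^2\!\big(\tfrac12Q(s,L^2h)\big)+C_\Gamma(L^{-1}+K\varepsilon).$$

The increasing map $q\mapsto2\log\cosh(q/2)$ lies strictly below the identity for $q>0$. Some number $n(\Gamma)$ of iterations therefore sends $\Gamma$ below $q_0/2$. Choose $L$ large and require $K\varepsilon$ to be small, both in terms of $\Gamma$ only. Then $n$ applications of the last inequality give $Q(t,c\sqrt t)\le q_0$, with $c=(nL^{4n})^{-1/2}$.

This $c$ does not depend on $K$. Choose $K$ from (4), and then choose $\varepsilon_0$. The bound $2K$ improves to $K$, which closes the bootstrap. ∎

### 3.2 Proof of C2 and C4

For each $x$,
$$\sup_yu^2\le\int|uu_y|\,dy\le\sup_y|u|\int|\omega|\,dy+R^2,\qquad R^2:=\int|uv_x|\,dy.$$
Thus
$$\sup_y|u|\le\int|\omega|\,dy+R,\qquad \|R\|^4\le ED\in L^1(0,\infty). \tag{6}$$

Choose $T\ge1$ so that $\|\omega(T-1)\|_{L^1}\le\Gamma$ and $\int_T^\infty ED\le\varepsilon_0^4$. Solve $\mathcal L\rho=0$ with $\rho(T-1)=|\omega(T-1)|$. Then $|\omega|\le\rho$.

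Put $\Omega=\int\rho\,dy$ and $J=\int u\rho\,dy$. Since $|J|\le\|u\|_\infty\Omega$, heat smoothing gives $\Omega$ the regularity required in Lemma 3 for $t\ge T$. By (6) the lemma applies from time $T$. Together with (2), it gives
$$A^4\le C(\|\Omega\|^4+ED)\le\frac{CK^4}{t-T}+CED.$$
On $[0,T+1]$ we use $A^2\le\|\mathbf u\|\|\omega\|$. Lemma 2 now proves C2.

Suppose that $\omega$ is odd in $x$. Let $\rho'$ solve $\mathcal L\rho'=0$ with $\rho'(T-1)=\operatorname{sgn}(x)|\omega(T-1)|$. This function is odd in $x$, and the maximum principle gives $|\omega|\le\rho'\le\rho$ on $\{x>0\}$.

Put $N=\int_{-\infty}^x\!\int\rho'\,dy\,dx'$. Then $N$ vanishes at both infinities, and $|N_x|=\int|\rho'|\,dy\le\Omega$. By (6), $|N_t-N_{xx}|\le N_x^2+R|N_x|$, so (5) holds for this $N$. Letting $\tau\to\infty$ gives
$$\Gamma_\infty\le2\limsup_{t\to\infty}\|N(t)\|_\infty\le C_\Gamma\Big(\int_T^\infty ED\Big)^{1/4}.$$
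Let $T\to\infty$. This proves C4.

### 3.3 Proof of C1, C3 and C5

Let $\Psi_\lambda(s)=s^2-(|s|-\lambda)_+^2$, and put $E_\lambda=\iint\Psi_\lambda(u)+\Psi_\lambda(v)$. Since $0\le\Psi_\lambda''\le2$, Lemma 1 gives
$$E_\lambda'\le\iint p\,\big(\Psi_\lambda''(u)u_x+\Psi_\lambda''(v)v_y\big)\le CE^{1/2}D. \tag{7}$$
By (2) and the energy identities, $\|\mathbf u\|_\infty\in L^4(0,\infty)$. So $E=E_\lambda$ along a sequence of times tending to infinity, and
$$\lim_{t\to\infty}E(t)\le E_\lambda(T)+C\int_T^\infty E^{1/2}D.$$
Let $\lambda\to0$ and then $T\to\infty$. This proves C1.

Now let $\Gamma_0=\|\omega_0\|_{L^1}>0$. The Biot–Savart law gives $|\tilde u|,|\tilde v|\le\Gamma_0/2$. Hence the parts of $u$ and $v$ with horizontal frequency $|\xi|\le\lambda/\Gamma_0$ are bounded by $\lambda$. It follows that
$$E\le E_\lambda+\Gamma_0^2\lambda^{-2}D.$$
Average this over $[t/2,t]$ with $\lambda=2\Gamma_0t^{-1/2}$. Use (7) and $\Psi_\lambda(s)\le2\lambda^{2-q}|s|^q$. For $T\le t/2$ we obtain
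$$E(t)\le\tfrac14E(t/2)+C(\Gamma_0t^{-1/2})^{2-q}\|\mathbf u(T)\|_{L^q}^q+CE(T)^{3/2}.$$

Suppose that $E\lesssim t^{-\beta}$ with $0\le\beta<1/2$. By Lemma 1 and the boundedness of $\mathbf u$, for $T\ge1$,
$$\|\mathbf u(T)\|_{L^q}\le\|\mathbf u_0\|_{L^q}+C_q\int_0^T\|u\|_{L^{2q/(2-q)}}D^{1/2}\,dt\lesssim T^{\frac12-\frac\beta q}.$$
Taking $T=t^{3/4}$ gives, for $t\ge16$,
$$E(t)\le\tfrac14E(t/2)+C't^{-\beta'}+CE(t^{3/4})^{3/2},\qquad \beta'=1-\tfrac78q+\tfrac34\beta. \tag{8}$$
Here $C$ is absolute and $C'$ depends on the solution.

Start with $\beta=0$ and $q=10/9$, so that $\beta'=1/36$. Fix a small absolute $\eta>0$. By C1, there is $t_0\ge16$ with $E(t_0^{3/4})\le\eta$ and $C't_0^{-1/36}\le\eta/4$. Choose $0<\theta\le1/36$ with $t_0^\theta\le2$. Induction over dyadic intervals in (8) gives
$$E(t)\le\eta\,(t_0/t)^\theta\qquad(t\ge t_0^{3/4}).$$
So some positive $\beta$ is admissible.

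By (8), an admissible $\beta\in(0,1/2)$ can be replaced by any exponent below $\min(\frac18+\frac34\beta,\frac98\beta)$. This minimum is continuous in $\beta$ and exceeds $\beta$. Hence every $\beta<1/2$ is admissible, which proves C3.

Under the hypothesis of C5, we have $E\le\varepsilon^2$, and (8) holds with $\beta'=1/36$ and $C'\le C\varepsilon^2$. Induction gives $E\le C\varepsilon^2(1+t)^{-1/36}$. Section 3.2 applies with $T=1$ and gives
$$\|\mathbf u\|_{H^k}\le C_k\varepsilon(1+t)^{C_k\varepsilon^4}.$$
Interpolation proves C5. ∎

## 4. Estimates for dipoles

From now on the solution is a dipole, double integrals are over $\mathbb H$, and all constants may depend on the solution. Decay estimates refer to $t,T\ge2$. We write
$$\langle f\rangle_T=\frac1T\int_T^{2T}f\,dt.$$

By symmetry, $v=\omega=0$ on the axis. So $\omega\ge0$ on $\mathbb H$ for all time, and $M$ is conserved. The velocity is $O((x^2+y^2)^{-1})$ at infinity. For the weights $f(y)$ used below, integration by parts gives
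$$\frac d{dt}\iint f\omega=\iint f'v\,(v_x-u_y)=\iint f''uv. \tag{9}$$
In particular, $I$ is conserved.

### 4.1 Decay

Write $\mathbf u=(\psi_y,-\psi_x)$. The stream function $\psi$ is positive on $\mathbb H$ and tends to zero at infinity. It is given by
$$\tilde\psi(\xi,y)=\int_0^\infty|\xi|^{-1}e^{-|\xi|\max(y,y')}\sinh\big(|\xi|\min(y,y')\big)\,\tilde\omega(\xi,y')\,dy'.$$
Both $|\xi|$ times this kernel and its $y$ derivative are bounded by $\min(1,y'/y)$. When $y'<y$, this follows from the convexity of $\sinh$. Thus $|\tilde{\mathbf u}(\xi,y)|\lesssim(1+y)^{-1}$. Splitting at $|\xi|^3=(1+L)D$ gives
$$\|\mathbf u\|_{L^2(y>L)}^2\lesssim(1+L)^{-2/3}D^{1/3}\qquad(L\ge0). \tag{10}$$
It follows that
$$E\lesssim t^{-1/2},\qquad \langle D\rangle_T\lesssim T^{-3/2},\qquad \|v\|^2\lesssim D^{1/2}. \tag{11}$$
For the first two bounds, take $L=0$ and use $E'=-2D$. For the third, take $L=D^{-1/4}$ and use Hardy's inequality $\|v/y\|\le2D^{1/2}$.

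On $\mathbb H$ define
$$w=\int_y^\infty\omega\,dy',\qquad \Omega=w|_{y=0},\qquad b=u-w,\qquad b^*=\sup_{y>0}|b|.$$
Then $0\le w\le\Omega$, $\iint w=I$ and $b_y=v_x$.

In Section 3.2 we now have $\rho=|\omega|$, whose vertical integral is $2\Omega$. Hence
$$\|\Omega\|^2\lesssim t^{-1/2},\qquad \langle\|\Omega_x\|^2\rangle_T\lesssim T^{-3/2},\qquad \langle\|\Omega\|_\infty^4\rangle_T\lesssim T^{-2}. \tag{12}$$
We also have
$$\|b\|^2\le2E+2I\|\Omega\|_\infty,\qquad \|b^*\|^2\le2\|b\|D^{1/2},\qquad \iint b^2\omega\le\|\Omega\|_\infty\|b^*\|^2.$$
Hölder's inequality in time yields
$$\langle\|b^*\|^2\rangle_T\lesssim T^{-1},\qquad \Big\langle\iint b^2\omega\Big\rangle_T\lesssim T^{-3/2}. \tag{13}$$

### 4.2 The velocity on the axis

**Lemma 4.** Let $U=u|_{y=0}$ and $Z=U-B$. Then
$$\|Z\|^2\lesssim t^{-3/4},\qquad \langle\|Z_x\|^2\rangle_T\lesssim T^{-7/4}.$$

*Proof.* Since $\tilde U=\int_0^\infty e^{-|\xi|y}\tilde\omega\,dy$, the function $U$ is a superposition of Poisson integrals of $\omega$. So it is nonnegative and has mass $M$. With $P=p|_{y=0}$,
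$$U_t+UU_x+P_x=U_{xx}.$$
Lemma 1 gives $\|P\|^2\le\|p\|\|p_y\|\lesssim E^{1/2}D$. Hence $\langle\|P\|^2\rangle_T\lesssim T^{-7/4}$.

The Hopf–Cole function $\phi=\exp(-\frac12\int_{-\infty}^xU)$ takes values in $[e^{-M/2},1]$ and solves $\phi_t-\phi_{xx}=P\phi/2$. The corresponding function $\phi_B$ solves the heat equation with step data. The difference lies in $L^2$ at $t=0$, because $U(0,x)=O(x^{-2})$. Therefore
$$\Big\|\int_{-\infty}^xZ\Big\|\lesssim\|\phi-\phi_B\|\lesssim1+\int_0^t\|P\|\lesssim t^{1/8}.$$
Integration by parts gives $\|Z\|^2\lesssim t^{1/8}\|Z_x\|$.

Now $Z_t+ZZ_x+(BZ)_x+P_x=Z_{xx}$ and $|B_x|\lesssim1/t$. So
$$\frac d{dt}\big(t\|Z\|^2\big)+t\|Z_x\|^2\le C\|Z\|^2+t\|P\|^2\le\frac t2\|Z_x\|^2+Ct^{-3/4}+t\|P\|^2.$$
Integrate in time. ∎

### 4.3 The zero set of the vorticity

Let $\mathcal N(t)=\{y>0:\omega(t,\cdot,y)\equiv0\}$ and $y_0(t)=\inf\big((0,\infty)\setminus\mathcal N(t)\big)$.

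**Lemma 5.** For $t>0$, the zero set of $\omega(t)$ in $\mathbb H$ is $\mathbb R\times\mathcal N(t)$. The sets $\mathcal N(t)$ decrease with $t$. At almost every $t$ with $y_0(t)>0$,
$$y_0'(t)\le\inf_xv(t,x,y_0(t)).$$

*Proof.* Suppose that $\omega(t,x_1,y_1)=0$. By the Feynman–Kac formula and $\omega\ge0$, the vorticity vanishes almost surely along the backward diffusion from this point.

The noise is additive and horizontal. So the trajectory depends continuously on the Brownian path, and every continuous horizontal motion arises from some path. Wiener measure has full support. It follows that $\omega(s,X(s),Y(s))=0$ for $s\le t$ whenever
$$X\text{ is continuous},\qquad Y'=v(s,X,Y),\qquad (X,Y)(t)=(x_1,y_1).$$
Moving $X$ to an arbitrary point in an arbitrarily short time shows that $y_1\in\mathcal N(t)$.

Consequently, for each fixed $x$, the backward flow of $Y'=v(s,x,Y)$ maps $\mathcal N(t)$ into $\mathcal N(s)$. The function $v(t,\cdot,y_1)=-\psi_x$ takes both signs. By the intermediate value theorem, for each $s$ slightly less than $t$, some $x$ gives $Y(s)=y_1$. The set of times with $y_1\in\mathcal N(s)$ is also closed, so it contains $(0,t]$.

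Thus $y_0$ is nonincreasing. The forward flows preserve the complement of $\mathcal N$, which gives the bound on $y_0'$. ∎

## 5. Proof of Theorem A

**Lemma 6.** We have $a=\int W'g$. The function $a(M)$ is continuous and strictly increasing, with $a(0+)=0$ and $a(\infty)>1/2$.

*Proof.* The profile equation is $W'=\frac12W^2-\frac12\xi W$. Integration by parts gives $\int W'g=\frac12\int\xi Wg$. Together these prove the identity. Continuity, monotonicity and $a(0+)=0$ follow from the formula for $W$.

Let $F(\xi)=\int_{-\infty}^\xi g$. As $M\to\infty$, $W$ increases to $2g/(1-F)$, which grows linearly. Symmetrizing in $\xi$ gives
$$a(\infty)=-\frac12\int\xi\,g\;\partial_\xi\log\big(F(1-F)\big)\,d\xi.$$
We use the classical identity
$$F(1-F)=\frac1\pi\int_0^1\frac{e^{-\xi^2(1+s^2)/4}}{1+s^2}\,ds.$$
It holds because both sides equal $1/4$ at zero and have derivative $g(1-2F)$. It shows that $-\xi\,\partial_\xi\log(F(1-F))>\xi^2/2$ for $\xi\ne0$. Hence
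$$a(\infty)>\frac14\int\xi^2g=\frac12.\qquad ∎$$

**Proposition 7.** Suppose that $\|\omega(t)\|^2\lesssim t^{\gamma-1/2}$ for some $0\le\gamma<a$. For $\delta>0$ put
$$S_t=\{|x|<t^{1/2+\delta},\ 0<y<t^{-a+\delta}\}.$$
Then $\iint_{S_t}\omega(t)\ge t^{-a-\delta}$ for all large $t$. Consequently, for $1<r\le\infty$,
$$\|\omega_y(t)\|_{L^r}\ge t^{(a-\frac12)(1-\frac1r)-o(1)}. \tag{14}$$

*Proof.* **Step 1: $y_0(t)\lesssim t^{-a}$.** We may assume that $y_0$ never vanishes. For $y<y_0$ we have $w=\Omega$, and so $|u-B|\le|Z|+2b^*$. Average the inequality of Lemma 5 against $G(t,x)\,dx$. By Lemma 6,
$$(\log y_0)'\le\frac1{y_0}\int_0^{y_0}\!\!\int G_xu\,dx\,dy\le-\frac at+Ct^{-3/4}\big(\|Z\|+\|b^*\|\big).$$
The last term is integrable at infinity by Lemma 4 and (13). Since $\log y_0$ is nonincreasing, the inequality may be integrated.

**Step 2: the velocity near the axis.** Fix $\sigma\in(\gamma,a)$. Define
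$$V_0(t,x)=\sup_{0<y\le t^{-\sigma}}|u-B|,\qquad V_1(t,x)=\sup_{0<y\le t^{-\sigma}}|u_x-B_x|.$$
The Cauchy–Schwarz inequality in $y$ gives
$$\|V_0\|\le\|Z\|+t^{-\sigma/2}\|\omega\|,\qquad \|V_1\|\le\|Z_x\|+t^{-\sigma/2}\|\omega_x\|.$$
By Lemma 4 and the enstrophy identity, there is $c>0$ with
$$\|V_0\|^2\lesssim t^{-1/2-c},\qquad \langle\|V_1\|^2\rangle_T\lesssim T^{-3/2-c}.$$

Let $X_t$ be Brownian motion with generator $\partial_x^2$, started at zero. Its density is $G(t,\cdot)$. Therefore
$$\mathbb E\int_T^\infty(V_0^2+V_1)(t,X_t)\,dt\lesssim\int_T^\infty\big(t^{-1/2}\|V_0\|^2+t^{-1/4}\|V_1\|\big)\,dt\lesssim T^{-c/2}. \tag{15}$$

**Step 3: a set of good paths.** In the time variable $\log t$, the process $X_t/\sqrt t$ is a stationary Ornstein–Uhlenbeck process with density $g$. By the ergodic theorem and Lemma 6, almost surely
$$\int_T^tB_x(s,X_s)\,ds\sim a\log t,\qquad \int_T^tB(s,X_s)^2\,ds\sim4a\log t. \tag{16}$$
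Since $a>\sigma$, there is $\Lambda$ such that, with probability at least $3/4$,
$$\int_T^tB_x(s,X_s)\,ds\ge\sigma\log(t/T)-\Lambda\quad\text{for all }t\ge T. \tag{17}$$
By stationarity, $\Lambda$ does not depend on $T$.

Use Step 1 and (15) to fix $T$ so large that $y_0(T)<e^{-\Lambda-1}T^{-\sigma}$ and, with probability at least $3/4$,
$$\int_T^\infty(V_0^2+V_1)(t,X_t)\,dt\le1. \tag{18}$$
Let $\mathcal A$ be the event that (17) and (18) both hold. It has probability at least $1/2$.

Choose an interval in $(0,e^{-\Lambda-1}T^{-\sigma})\setminus\mathcal N(T)$. Let $Y_T$ be uniform on it and independent of $X$. For $t\ge T$, solve $Y'=v(t,X,Y)$. As long as $Y_t\le t^{-\sigma}$, incompressibility gives
$$\big|(\log Y_t)'+B_x(t,X_t)\big|\le V_1(t,X_t).$$
On $\mathcal A$, a continuity argument with (17) and (18) shows that $Y_t<t^{-\sigma}$ for all $t\ge T$. Then (16) and (18) give, almost surely on $\mathcal A$,
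$$Y_t=t^{-a+o(1)},\qquad \int_T^tu(s,X_s,Y_s)^2\,ds\sim4a\log t.$$
In particular, $(X_t,Y_t)\in S_t$ for all large $t$.

**Step 4: change of measure.** Put
$$\mathcal G_t=\exp\Big(\frac12\int_T^tu\,dX_s-\frac14\int_T^tu^2\,ds\Big),$$
where $u$ is evaluated at $(s,X_s,Y_s)$. Since $u$ is bounded, Girsanov's theorem applies [RY]. Under the weight $\mathcal G_t$, the pair $(X,Y)$ is the diffusion whose forward equation is $\mathcal Lf=0$.

Let $\varrho$ be the ratio of $\omega(T)$ to the density of $(X_T,Y_T)$, evaluated at $(X_T,Y_T)$. It is positive by Lemma 5. Discarding the vorticity that starts at other heights, we get
$$\iint_{S_t}\omega(t)\ge\mathbb E\big[\varrho\,\mathcal G_t\,\mathbf 1_{S_t}(X_t,Y_t)\big].$$

On $\mathcal A$, the martingale $\int u\,dX$ has quadratic variation asymptotic to $8a\log t$. By the strong law for continuous martingales, it is $o(\log t)$ almost surely on $\mathcal A$. Thus $\mathcal G_t=t^{-a+o(1)}$ there. Fatou's lemma gives
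$$t^{a+\delta}\iint_{S_t}\omega(t)\to\infty.$$

Finally, $\omega$ vanishes on the axis, so
$$\iint_{S_t}\omega\le t^{-a+\delta}\,|S_t|^{1-1/r}\,\|\omega_y\|_{L^r}.$$
Since $\delta$ is arbitrary, (14) follows. ∎

**Proof of A1.** The enstrophy is bounded, so Proposition 7 applies with $\gamma=1/2<a$.

**Proof of A2.** Suppose that $\|\mathbf u\|_{H^k}\lesssim t^\theta$ with $-\frac14\le\theta<\frac{ka-1}4$. Put $\gamma=(1+4\theta)/(2k)$, so that $0\le\gamma<a/2$. Interpolation with (11) gives
$$\|\omega\|^2\lesssim t^{\gamma-1/2},\qquad \|\nabla\omega\|\lesssim t^{\gamma-1/4}.$$
The first bound allows us to apply Proposition 7. The second then contradicts (14) with $r=2$.

**Proof of A3.** Fix a compactly supported dipole vorticity $\omega_0$ with $M=2M_*$. Replace it by $\lambda^{-1}\omega_0(x/\lambda,y)$, which has the same circulation. The $H^{k-1}$ norm of this function and the $L^2$ norm of its vertical primitive are both $O(\lambda^{-1/2})$. They control the $H^k$ norm of the velocity. Take $\lambda$ large and apply A1.

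**Proof of A4.** Suppose that a divergence-free field $\mathbf w$ solves (1) up to a force $\mathbf f$. The usual energy estimate gives
$$\|(\mathbf u-\mathbf w)(t)\|\le\Big(\|\mathbf u_0-\mathbf w_0\|+\int_0^t\|\mathbf f\|\Big)\exp\int_0^t\|\nabla\mathbf w\|_\infty. \tag{19}$$
By (2), the exponential is finite for $H^2$ solutions. Hence $\|\mathbf u(t)\|_{H^2}$ is a lower semicontinuous function of the data, and the sets
$$\mathcal O_n=\{\mathbf u_0:\sup_t\|\mathbf u(t)\|_{H^2}>n\}$$
are open.

Let $\mathbf u$ be any $H^k$ solution. Let $\mathbf d$ be a solution from A3, and choose $t$ with $\|\mathbf d(t)\|_{H^2}>n$. Let $\tau_j$ be translations tending to infinity, and let $\mathbf u^j$ have data $\mathbf u_0+\tau_j\mathbf d_0$.

The field $\mathbf u+\tau_j\mathbf d$ solves (1) up to a force that tends to zero in $L^1(0,t;L^2)$. By (19), $\tau_j^{-1}\mathbf u^j(t)\rightharpoonup\mathbf d(t)$ in $L^2$. So $\mathbf u_0+\tau_j\mathbf d_0\in\mathcal O_n$ for large $j$. Since $\mathbf d_0$ is arbitrarily small, $\mathcal O_n$ is dense. Baire's theorem finishes the proof. ∎

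## 6. Proof of Theorem B

### Step 1: moments

Take $f=(1+y)^{5/4}$ in (9). By (10), summed dyadically in $y$, and Hardy's inequality,
$$\frac d{dt}\iint f\omega\lesssim\|(1+y)^{1/4}u\|_{L^2(\mathbb H)}\,\|v/y\|\lesssim D^{2/3}.$$
We also have
$$\frac d{dt}\int\sqrt{1+t+x^2}\;\Omega\,dx\lesssim t^{-1/2}+\|\Omega\|^2+\Big(\iint b^2\omega\Big)^{1/2}.$$
With (11)–(13), these give
$$\iint_{y>L}w\lesssim L^{-1/4}\log t,\qquad \int|x|\,\Omega\,dx\lesssim\sqrt t. \tag{20}$$

### Step 2: the entropy

By Lemma 5, $\Omega>0$ for $t>0$. Define
$$\mathcal S=\iint\omega\log\frac\omega\Omega,\qquad \mathcal F=\int\frac{\Omega_x^2}\Omega,\qquad \mathcal D=\iint\omega\Big(\frac{\omega_x}\omega-\frac{\Omega_x}\Omega\Big)^2=\iint\frac{\omega_x^2}{\omega}-\mathcal F,$$
with the integrands set to zero where $\omega=0$.

A nonnegative function satisfies $f_x^2/f\le C\sup_{|x'-x|\le1}(f+|f_{xx}|)$. So these integrals are finite, and the identities below are justified by first replacing $s\log s$ with $s\log(s+\delta)$.

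The flux of $\Omega$ is $\int u\omega\,dy=\frac12\Omega^2+\int b\omega\,dy$. Its first term does not contribute to the entropy. Hence
$$\frac d{dt}\int\Omega\log\Omega=-\mathcal F+\mathcal E,\qquad \mathcal S'=-\mathcal D-\mathcal E,\qquad \mathcal E:=\iint b\omega\frac{\Omega_x}\Omega.$$
Here $|\mathcal E|^2\le\mathcal F\iint b^2\omega$.

By (20) and Jensen's inequality, $\int\Omega\log\Omega\ge-C\log t$. The first identity and (13) then give $\int_1^T\mathcal F\lesssim\log T$. Consequently
$$\int_T^{2T}|\mathcal E|\lesssim T^{-1/4}(\log T)^{1/2},$$
and $\mathcal E$ is integrable at infinity. Jensen's inequality also gives
$$\mathcal S+I=\iint\omega\log\frac{\omega}{\Omega e^{-y}}\ge0.$$
Therefore
$$\sup_{t\ge1}\mathcal S<\infty,\qquad \int_1^\infty\mathcal D\,dt<\infty. \tag{21}$$

Let $n(t,y)=\int\omega\,dx$. Once more by Jensen's inequality, $\int n\log(n/M)\,dy\le\mathcal S$. Since $\int yn\,dy=I$, the family $\{n(t,\cdot)\}_{t\ge1}$ is tight and uniformly integrable.

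### Step 3: compactness

For $f\in\{u,\omega,w,b,\Omega,b^*\}$ put $f^\lambda(t,x,y)=\lambda f(\lambda^2t,\lambda x,y)$. Rescale $v$ and $p$ in the same way, with prefactor $\lambda^2$. On the time interval $\mathcal J=[\frac12,2]$,
$$u^\lambda_t+\big((u^\lambda)^2\big)_x+(u^\lambda v^\lambda)_y+p^\lambda_x=u^\lambda_{xx},\qquad v^\lambda=-\int_0^yu_x^\lambda\,dy'. \tag{22}$$
As $\lambda\to\infty$, Lemmas 1 and 4 and (11)–(13) give the following.

- $u^\lambda$ is bounded in $L^\infty_tL^2$, and $u_x^\lambda$ is bounded in $L^2_tL^2$.
- $p^\lambda$, $b^{*\lambda}$ and $b_y^\lambda$ tend to zero in $L^2_tL^2$.
- $\Omega^\lambda\to B$ in $L^2_tL^2$, and $\Omega_x^\lambda\rightharpoonup B_x$ in the same space. By (20), $\Omega^\lambda\to B$ in $L^1_tL^1$ as well.

Since $u_y^\lambda=b_y^\lambda-\omega^\lambda$, the family $u^\lambda$ is bounded in $L^2_tW^{1,1}_{\rm loc}$. By (22), $u_t^\lambda$ is bounded in $L^2_tH^{-3}_{\rm loc}$. Apply the Aubin–Lions lemma [Si] and the Arzelà–Ascoli theorem. Every sequence $\lambda\to\infty$ has a subsequence along which $u^\lambda\to\bar u$ almost everywhere, and weakly in $L^2$ at each time.

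The bound $|u^\lambda|\le\Omega^\lambda+b^{*\lambda}$ and the tail estimate (10) upgrade this to strong convergence in $L^2(\mathcal J\times\mathbb H)$. Likewise, $w^\lambda\to\bar u$ in $L^1\cap L^2$ on each strip $\mathcal J\times\mathbb R\times(0,L)$. We may therefore pass to the limit in (22), and the pressure term disappears.

### Step 4: the shape of the limit

By the Cauchy–Schwarz inequality,
$$\int\sup_y|\Omega w_x-w\Omega_x|\,dx\le\|\Omega\|_{L^3}^{3/2}\,\mathcal D^{1/2}.$$
After rescaling, the time integral of the right side tends to zero, by (12) and (21). Write $\Omega w_x-w\Omega_x=(\Omega w)_x-2w\Omega_x$ and pass to the limit. This gives $(\bar u/B)_x=0$. Thus
$$\bar u=B(t,x)\,\Theta(t,y).$$

By Step 2, along a further subsequence, $n(\lambda^2t,y)\rightharpoonup\bar n$ in $L^1(\mathcal J\times(0,\infty))$. The limit has mass $M$ for almost every $t$, and $M\Theta=\int_y^\infty\bar n$. So $\Theta$ is absolutely continuous in $y$ and decreases from $1$ to $0$.

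Put $m=\int_0^y\Theta$, so that $\bar v=-B_xm$. Because $B$ solves Burgers' equation, the limit of (22) reduces to
$$\Theta_t=B_x\,\big[\Theta(1-\Theta)+m\Theta_y\big].$$
Only $B_x$ depends on $x$, and it is not constant. Hence both $\Theta_t$ and the bracket vanish. The vanishing of the bracket says that $\partial_y\big((1-\Theta)/m\big)=0$. It follows that
$$\Theta=e^{-y/\ell'}$$
for some constant $\ell'\in(0,\infty)$. Fatou's lemma gives $M\ell'\le I$.

The limit $\bar n$ is positive almost everywhere. Hence $\bigcap_t\mathcal N(t)$ has measure zero. If $y\in\mathcal N(T)$, then by Lemma 5 no vorticity crosses height $y$ before time $T$. Therefore
$$\iint_{\{\omega(T)=0\}}w(T)=\int_{\mathcal N(T)}\int_y^\infty n(0,y')\,dy'\,dy\longrightarrow0\qquad(T\to\infty). \tag{23}$$

### Step 5: no impulse escapes to infinity

It remains to show that $M\ell'=I$. Put $\epsilon(t)=t^{-11/20}$ and
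$$e(t)=\iint\big(\min(w,\epsilon)+\epsilon^{-1}b^2\big).$$
We claim that $\langle e\rangle_T\lesssim T^{-c}$ for some $c>0$.

By (20), $\int\min(\Omega,\epsilon)\,dx\lesssim(\epsilon\sqrt t)^{1/2}=t^{-1/40}$. Thus
$$\iint\min(w,\epsilon)\lesssim Lt^{-1/40}+L^{-1/4}\log t,$$
and we take $L=t^{1/50}$. For the second part of $e$, use
$$\|b\|^2\le L\|b^*\|^2+2\|u\|^2_{L^2(y>L)}+2\|\Omega\|_\infty\iint_{y>L}w.$$
With $L=T^{2/5}$, estimates (10)–(13) and (20) give $\langle\|b\|^2\rangle_T\lesssim T^{-3/5}\log T$. This proves the claim.

Fix a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi'=1$ on $[2,\infty)$. For $K\ge0$ put
$$q=u-K\omega,\qquad F_K=\iint\epsilon\,\chi(q/\epsilon).$$
Then $\mathcal Lq=-p_x$ and $q\le u$. Use $q_x(p-q_x)\le p^2/4$ and $|\chi(s)-s\chi'(s)|\le2\cdot\mathbf 1_{s>1}$. We get
$$F_K'\le C\epsilon^{-1}\|p\|^2+C\frac\epsilon t\,|\{u>\epsilon\}|\lesssim\epsilon^{-1}ED+\frac{e(t)}t,$$
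uniformly in $K$. The integral of the right side over $[T,\infty)$ is $O(T^{-c})$ for some $c>0$.

Moreover,
$$\Big|F_K-\iint(w-K\omega)_+\Big|\le Ce(t).$$
Indeed, the two integrands always differ by at most $2\epsilon+|b|$. Where $w$ and $|b|$ are both at most $\epsilon/2$, they differ by at most $w$.

Consequently, for $t\ge T$ and $L>0$,
$$I-\iint_{y<L}w(t)\le\frac{KI}L+\iint(w-K\omega)_+(T)+C\big(e(t)+e(T)+T^{-c}\big),$$
with $C$ independent of $K$. Average over $t\in\lambda^2\mathcal J$. Let $\lambda\to\infty$ along the subsequence, then $L\to\infty$, and then $K\to\infty$. This gives
$$I-M\ell'\le\iint_{\{\omega(T)=0\}}w(T)+C\big(e(T)+T^{-c}\big).$$
Let $T\to\infty$ along a sequence on which $e(T)\to0$. By (23), $\ell'=I/M=\ell$.

### Step 6: convergence at every time

The limit is unique, so the whole family $u^\lambda$ converges to $\bar u=Be^{-|y|/\ell}$. By this convergence and the bound on $v$ in (11),
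$$\lambda E(\lambda^2t)\to\|\bar u(t)\|_{L^2(\mathbb R^2)}^2\quad\text{in }L^1(\mathcal J).$$
The left side is monotone in $t$, and the limit is continuous. So the convergence also holds at $t=1$.

We already know that $u^\lambda(1)\rightharpoonup\bar u(1)$. Convergence of the total energy now forces $u^\lambda(1)\to\bar u(1)$ strongly in $L^2$, and $\lambda\|v(\lambda^2)\|^2\to0$. Undoing the scaling proves Theorem B. ∎
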